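\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\SN}{\bar{\mathcal{S}}}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\KT}{K^{\mathrm{TASEP}}_t}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\cint}{\frac{1}{2\pi\mathrm{i}}\oint_{\Gamma_0}\mathrm{d}w\,}

\begin{document}

\title{A bordered determinant solution of the Kolmogorov equation for TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Fredholm determinant of Matetski, Quastel and
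Remenik solves the backward equation for TASEP with arbitrary one-sided initial
data. It equals the determinant of a finite matrix in which each particle enters
through a single column, so the equation follows from multilinearity and the
initial condition can be read off from the matrix. The argument extends to
PushASEP.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{totally asymmetric simple exclusion process} (TASEP) every site of
$\zz$ carries at most one particle, and a particle moves one step to the right
at rate $1$ whenever the target site is empty. We take initial data with a
rightmost particle and list the positions as $X_t(1)>X_t(2)>\dotsm$. Fix labels
$1\le n_1<\dots<n_m=N$ and integers $a_1,\dots,a_m$, and let
\[
F_t(y)=\pp_y\big(X_t(n_i)>a_i,\ i=1,\dots,m\big),\qquad y_k=X_0(k).
\]
No particle is influenced by those behind it, so $F_t$ is a function on
$\cW_N=\{y\in\zz^N:y_1>\dots>y_N\}$. These probabilities describe the TASEP
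height function at finitely many points, and their scaling limits define the KPZ
fixed point \cite{MQR}.

Starting from Sch\"utz's determinant for the transition probabilities
\cite{Sch}, Sasamoto \cite{Sas} and Borodin, Ferrari, Pr\"ahofer and Sasamoto
\cite{BFPS} expressed $F_t$ as a Fredholm determinant. With
$\cQ(x,z)=2^{z-x}\uno{x>z}$, their kernel is
\begin{equation}\label{eq:bio}
\KT(n,x;n',z)=-\cQ^{n'-n}(x,z)\uno{n<n'}
+\sum_{k=1}^{n'}\Psi^n_{n-k}(x)\Phi^{n'}_{n'-k}(z),
\end{equation}
where
\[
\Psi^n_{n-k}(x)=\cint\frac{(1-w)^{n-k}}{2^{x-y_k}w^{x-y_k+n-k+1}}e^{t(w-1)}
\]
and $\Gamma_0$ is a positively oriented circle around $0$ of radius less than
$1$. The functions $\Phi^n_0,\dots,\Phi^n_{n-1}$ are specified by two
conditions: each $2^{-z}\Phi^n_j(z)$ is a polynomial of degree less than $n$,
and $\sum_z\Phi^n_j(z)\Psi^n_k(z)=\uno{j=k}$ for $0\le j,k<n$.

Matetski, Quastel and Remenik \cite{MQR} made the kernel explicit. Let $B$ be
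the random walk with transition matrix $\cQ$, let
$\tau=\min\{s\ge0:B_s>y_{s+1}\}$, and put
\begin{align}
\SM_{-t,-n}(x,z)&=\cint\frac{(1-w)^n}{2^{z-x}w^{n+1+z-x}}e^{t(w-1/2)},
\label{eq:S}\\
\SN_{-t,n}(x,z)&=\cint\frac{(1-w)^{z-x+n-1}}{2^{x-z}w^n}e^{t(w-1/2)},
\label{eq:Sbar}
\end{align}
and $\SN^{\epi(y)}_{-t,n}(x,z)=\ee_{B_0=x}[\SN_{-t,n-\tau}(B_\tau,z)\uno{\tau<n}]$.
Their formula is
\begin{equation}\label{eq:hit}
\KT(n,\cdot\,;n',\cdot)=-\cQ^{n'-n}\uno{n<n'}
+(\SM_{-t,-n})^*\SN^{\epi(y)}_{-t,n'}.
\end{equation}

The generator of the first $N$ particles is
\[
\cL f(y)=\sum_{k=1}^N\uno{y_{k-1}>y_k+1}\big[f(y+e_k)-f(y)\big],
\]
where $y_0=\infty$ and $e_k$ is the $k$-th unit vector. The rates are bounded,
so $F$ solves the \emph{Kolmogorov backward equation}
\begin{equation}\label{eq:kolm}
\tfrac{\mathrm d}{\mathrm dt}F_t=\cL F_t
\end{equation}
with \emph{initial condition}
\begin{equation}\label{eq:init}
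F_0(y)=\uno{y_{n_1}>a_1,\dots,\,y_{n_m}>a_m}.
\end{equation}
Let $\bar\chi_a$ be multiplication by $\uno{x\le a_i}$ at the point $(n_i,x)$.

\begin{theorem}[\cite{BFPS,MQR,NQR}]\label{thm:main}
Formulas \eqref{eq:bio} and \eqref{eq:hit} define the same kernel, and the
unique bounded\footnote{Uniqueness always presupposes a growth condition. For
$N=1$ and $g(t)=e^{-1/t}$, the function $e^{-t}g^{(y)}(t)$ solves
\eqref{eq:kolm} with zero initial data, if derivatives of negative order are
read as integrals from $0$.} solution of \eqref{eq:kolm}, \eqref{eq:init} is
\begin{equation}\label{eq:main}
F_t(y)=\det\big(I-\bar\chi_a\KT\bar\chi_a\big)_{\ell^2(\{n_1,\dots,n_m\}\times\zz)}.
\end{equation}
\end{theorem}

As usual, $\det(I-K)$ means the Fredholm series
$\sum_S(-1)^{|S|}\det(K|_{S\times S})$ over finite sets $S$. It agrees with the
operator determinant after any diagonal conjugation which makes $K$ trace class.

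The original derivation of \eqref{eq:main} passes through Sch\"utz's formula,
Gelfand--Tsetlin patterns, the Eynard--Mehta theorem and the computation of the
$\Phi^n_k$. The shortest earlier proof we know is the direct verification of
Nica, Quastel and Remenik \cite{NQR}. They show that moving a particle perturbs
\eqref{eq:hit} by a rank one operator, write both sides of \eqref{eq:kolm} as
traces against a resolvent, and match the two by comparing the hitting times of
three curves. The initial condition is then checked by residue computations and
a case analysis, first for $m=1$ and then in general.

We also verify the equation directly, but we first enlarge the matrix. The
complicated dependence of the kernel on $y$ comes from the inverse of one
$N\times N$ triangular matrix, and adding $N$ rows and columns removes that
inverse. In the resulting matrix \eqref{eq:M}, the position $y_k$ appears in one
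column only, and this column evolves as if particle $k$ were alone. A blocked
jump contributes a determinant with two proportional columns. At time $0$ the
matrix is either triangular or has two equal columns. There are no resolvents or
traces, and no hitting times to compare. The random walk is used once, to
identify \eqref{eq:hit}. Omitting that step leaves a direct proof for
\eqref{eq:bio} which does not require solving for the $\Phi^n_k$. The existence
of such a proof was left open in \cite[Sec.~1]{NQR}.

\medskip

Most of the ingredients come from earlier work. Reducing \eqref{eq:kolm} to a
free equation and a boundary condition, and checking these column by column, is
Sch\"utz's argument \cite{Sch}, which Borodin and Ferrari \cite{BF} extended to
PushASEP. Our expression \eqref{eq:schur} is the Eynard--Mehta form of the
kernel, see the remark following \cite[Lem.~3.4]{BFPS}. Block matrices similar
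to \eqref{eq:M} are used to derive it there and in \cite{BR}. The first identity
in \eqref{eq:G} is a difference relation from \cite{MQR}. The observation behind
the second appears in \cite[Sec.~3]{NQR}, as does the division into two cases
which we use for the initial condition. Our contribution is to apply Sch\"utz's
argument to the bordered Fredholm determinant itself, and to identify
\eqref{eq:hit} from \eqref{eq:G} alone. Other derivations and generalizations of
the hitting formula are in \cite{MR,BLSZ}. Liao and Liu \cite{LL} show that a
related hitting expectation has a reproducing property, and Rahman \cite{Rah}
solves the biorthogonalization problem for Bernoulli last passage percolation in
terms of difference Gon\v{c}arov polynomials. No result of these papers is
assumed below.

\section{Backward equation for TASEP}\label{sec:kolm}

We bring the kernel to the form \eqref{eq:schur}, turn its Fredholm determinant
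into a bordered determinant, and differentiate. Throughout we work with
\[
K(n,x;n',z)=2^{x-z}\KT(n,x;n',z),
\]
which has the same principal minors as $\KT$. The labels $j,k,n,n'$ lie in
$\{1,\dots,N\}$.

\subsection{The kernel}\label{sec:kernel}

Let $Q$ and $R_t$, $t\in\rr$, be the convolution operators which multiply a
generating function $\sum_xf(x)w^x$, $0<|w|<1$, by $w/(1-w)$ and by
$e^{t(w-1)}$ respectively. They commute and are invertible. We have
$Q(x,z)=\uno{x>z}$, and $R_t(x,z)=\pp(z+\xi_t=x)$ for $t\ge0$, where $\xi$ is a
rate $1$ Poisson process. Put
\[
\psi^n_k(x)=R_tQ^{k-n}(x,y_k)=2^{x-y_k}\Psi^n_{n-k}(x).
\]
The generating function of $\psi^n_k$ starts at $w^{y_k+k-n}$, and $y_k+k$ is
non-increasing in $k$. Hence
\begin{equation}\label{eq:supp}
\psi^n_k(x)=0\quad\text{if $x<y_N$, and also if $k\le n$ and $x<y_n$.}
\end{equation}

The kernels of $Q^{-1}$ and $R_t$ decay faster than any exponential, so they
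also act from the right on polynomials, viewed as row vectors. These actions
commute and do not raise the degree, and $(fQ^{-1})(z)=f(z-1)-f(z)$. For $d\ge0$
let $q_d(z)=\binom{-z-1}{d}$, a polynomial of degree $d$, and let $q_d=0$ for
$d<0$. Pascal's rule says that
\begin{equation}\label{eq:pascal}
q_dQ^{-1}=q_{d-1}.
\end{equation}
The $N\times N$ matrix
\[
A_{jk}=(q_{k-j}R_t)(y_k)=\ee\,q_{k-j}(y_k+\xi_t)
\]
is upper triangular with unit diagonal. We claim that each of \eqref{eq:bio} and
\eqref{eq:hit} amounts to
\begin{equation}\label{eq:schur}
K(n,x;n',z)=-Q^{n'-n}(x,z)\uno{n<n'}
+\sum_{j,k=1}^N\psi^n_k(x)(A^{-1})_{kj}\,q_{n'-j}(z).
\end{equation}

\smallskip\noindent\emph{The biorthogonal form.}
By \eqref{eq:pascal}, $\sum_zq_{n'-j}(z)\psi^{n'}_k(z)=A_{jk}$ for $k\le n'$.
So the polynomials of degree less than $n'$ have exactly one basis dual to
$\psi^{n'}_1,\dots,\psi^{n'}_{n'}$, namely
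$2^{y_k-z}\Phi^{n'}_{n'-k}(z)=\sum_j(A^{-1})_{kj}\,q_{n'-j}(z)$. The last sum
vanishes for $k>n'$ by triangularity, so \eqref{eq:bio} is \eqref{eq:schur}.

\smallskip\noindent\emph{The hitting form.}
We have $q_{n-1}(z)=\cint(1-w)^{z+n-1}w^{-n}$, and $R_{-t}$ multiplies the row
vector $z\mapsto(1-w)^z$ by $e^{tw}$. Thus \eqref{eq:S} and \eqref{eq:Sbar} read
\[
(\SM_{-t,-n})^*(x,z)=2^{z-x}e^{t/2}R_tQ^{-n}(x,z),\qquad
\SN_{-t,n}(x,z)=2^{z-x}e^{-t/2}(q_{n-1}R_{-t})(z-x).
\]
The second term of \eqref{eq:hit} therefore contributes
$R_tQ^{-n}G_{n'}R_{-t}$ to $K$, where
\[
G_n(x,z)=\sum_{s=0}^{N-1}\ \sum_{y_{s+1}<b\le x}h(x;s,b)\,q_{n-s-1}(z-b).
\]
Here $h(x;s,b)=2^{x-b}\pp_{B_0=x}(\tau=s,B_s=b)$ is the number of strictly
decreasing $s$-step paths from $x$ to $b$ with $\tau=s$. Terms with $s\ge n$
vanish. All we need to know about $G_n$ is that it is a polynomial in $z$ of
degree less than $n$, and that
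\begin{equation}\label{eq:G}
G_nQ^{-1}=G_{n-1},\qquad G_k(x,y_k)=Q^k(x,y_k).
\end{equation}
The first identity is \eqref{eq:pascal}. For the second, $Q^k(x,y_k)$ counts the
strictly decreasing $k$-step paths from $x$ to $y_k$. Each is above $y_k$ at
time $k-1$, so it has $\tau<k$. If $\tau=s$ and the path is then at $b$, we have
$b>y_{s+1}\ge y_k$, and there are $\binom{b-y_k-1}{k-s-1}=q_{k-s-1}(y_k-b)$ ways
to finish.

Now expand $G_NR_{-t}(x,\cdot)=\sum_jc_j(x)q_{N-j}$. By the first identity in
\eqref{eq:G},
\begin{equation}\label{eq:expand}
G_nR_{-t}(x,\cdot)=\sum_jc_j(x)q_{n-j}\qquad\text{for all }n\le N.
\end{equation}
Take $n=k$, apply $R_t$ on the right and evaluate at $y_k$. The second identity
gives $Q^k(x,y_k)=\sum_jc_j(x)A_{jk}$. Solving for $c_j$ we get
$R_tQ^{-n}c_j=\sum_k\psi^n_k\,(A^{-1})_{kj}$, and then \eqref{eq:expand} shows
that $R_tQ^{-n}G_{n'}R_{-t}$ is the sum in \eqref{eq:schur}. This proves the
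claim, and with it the first assertion of Theorem~\ref{thm:main}.

\subsection{The bordered determinant}\label{sec:border}

Choose an integer $L\le y_N$ and let
\[
\Lambda=\{(n_i,x):1\le i\le m,\ L\le x\le a_i\}.
\]
Only subsets of this finite set contribute to the Fredholm series. Indeed, if a
leftmost point $(n,x)$ of $S$ has $x<L$, then its row in $K|_{S\times S}$ is
zero, by \eqref{eq:supp} and because $Q^{n'-n}(x,z)=0$ for $n<n'$ and $z\ge x$.
On $\Lambda$, formula \eqref{eq:schur} says that $I-K=U-VA^{-1}P$, where
\[
U(n,x;n',z)=Q^{n'-n}(x,z)\uno{n\le n'},\qquad
V(n,x;k)=\psi^n_k(x),\qquad P(j;n',z)=q_{n'-j}(z).
\]
Since $\det A=1$, the Schur complement formula gives
\begin{equation}\label{eq:M}
\det\big(I-\bar\chi_a\KT\bar\chi_a\big)=\det M,\qquad
M=\begin{pmatrix}U&V\\P&A\end{pmatrix}.
\end{equation}

The blocks $U$ and $P$ depend on neither $t$ nor $y$. To describe the other $N$
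columns, which we call the border, let $g_k(u)$, $u\in\zz$, be the vector with
entry $Q^{k-n}(x,u)$ in row $(n,x)\in\Lambda$ and entry $q_{k-j}(u)$ in row $j$.
It grows at most polynomially in $u$, and the $k$-th border column of $M$ is
\begin{equation}\label{eq:col}
\ee\,g_k(y_k+\xi_t).
\end{equation}
Applying $Q^{-1}$ on the right lowers $k$ by one in every entry of $g_k$, that
is,
\begin{equation}\label{eq:rec}
g_k(u+1)-g_k(u)=-g_{k-1}(u+1),\qquad k\ge2.
\end{equation}

\subsection{The time derivative}\label{sec:deriv}

Keep $L$ fixed and use \eqref{eq:col} to define $D_t(y)=\det M$ for every
$y\in\zz^N$. The time derivative of the column \eqref{eq:col} is
$\ee[g_k(y_k+1+\xi_t)-g_k(y_k+\xi_t)]$, so by multilinearity
\begin{equation}\label{eq:free}
\tfrac{\mathrm d}{\mathrm dt}D_t(y)=\sum_{k=1}^N\big[D_t(y+e_k)-D_t(y)\big].
\end{equation}
By \eqref{eq:rec}, the $k$-th summand is the determinant of $M$ with its $k$-th
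border column replaced by $-\ee\,g_{k-1}(y_k+1+\xi_t)$. If $y_k+1=y_{k-1}$, this
is minus the preceding column. Therefore
\begin{equation}\label{eq:bdry}
D_t(y+e_k)=D_t(y)\qquad\text{whenever }y_{k-1}=y_k+1.
\end{equation}
So for $y\in\cW_N$ the blocked jumps drop out of \eqref{eq:free}, and its right
hand side is $\cL D_t(y)$. As \eqref{eq:M} holds with the same $L$ at $y$ and at
every configuration reachable from $y$, the Fredholm determinant satisfies
\eqref{eq:kolm}.

\section{Initial condition}\label{sec:init}

Let $t=0$, $y\in\cW_N$ and $L\le y_N$. The $k$-th border column is now
$g_k(y_k)$.

Suppose that $y_{n_i}>a_i$ for all $i$. Every $(n,x)\in\Lambda$ then has
$x<y_n$, so $V(n,x;k)=0$ for $k\le n$ by \eqref{eq:supp}. Also $P(j;n,x)=0$ for
$j>n$. Order the rows and columns by label, placing the border index $n$ just
before the points $(n,x)$. Then $M$ is upper triangular with unit diagonal, and
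$D_0(y)=1$.

Otherwise, let $k$ be the largest of the labels $n_i$ for which
$y_{n_i}\le a_i$. Then $(k,y_k)\in\Lambda$, and the column of $M$ with this
index is $g_k(y_k)$ with the entries in the rows $(n,x)$, $n>k$, replaced by
zero. Those entries are zero already by \eqref{eq:supp}, since the maximality of
$k$ forces $x<y_n$. So $M$ has two equal columns, and $D_0(y)=0$. This proves
\eqref{eq:init}.

It remains to apply uniqueness. We include the standard argument, since we do
not yet know that the determinant is bounded. Let $f$ be the difference between
the Fredholm determinant and any bounded solution, such as $F$, and fix $y$ and
$T$. By \eqref{eq:M} and \eqref{eq:col} there is a $C$ such that
$|f_t|\le C(1+s)^C$ for $t\le T$ at all configurations reachable from $y$ in at
most $s$ jumps. Iterating $f_t=\int_0^t\cL f_{t'}\,\mathrm dt'$ gives
\[
|f_T(y)|\le C(1+s)^C\,\frac{(2NT)^s}{s!}\longrightarrow0
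\qquad\text{as }s\to\infty.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{PushASEP}

In PushASEP \cite{BF} the particles make TASEP jumps at rate $r$. In addition,
each particle jumps one step to the left at rate $\ell$, taking with it the
block of adjacent particles behind it. The first $N$ particles are again
autonomous, with generator
\[
\cL_{r,\ell}f(y)=r\cL f(y)
+\ell\sum_{k=1}^N\big[f(y-e_k-\dots-e_{k^*})-f(y)\big],
\]
where $k^*$ is the largest $j\le N$ with $y_j+j=y_k+k$. Let
$K^{\mathrm{PushASEP}}_t$ be given by \eqref{eq:hit}, with the exponentials in
\eqref{eq:S} and \eqref{eq:Sbar} replaced respectively by
\[
e^{t[r(w-1/2)+\ell(1/w-2)]}\qquad\text{and}\qquad
e^{t[r(w-1/2)+\ell(2-1/(1-w))]}.
\]

\begin{theorem}[{\cite[Thm.~4.1]{NQR}}]\label{thm:push}
The unique bounded solution of
$\frac{\mathrm d}{\mathrm dt}F_t=\cL_{r,\ell}F_t$ with initial condition
\eqref{eq:init} is
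\[
F_t(y)=\det\big(I-\bar\chi_aK^{\mathrm{PushASEP}}_t\bar\chi_a\big)_{\ell^2(\{n_1,\dots,n_m\}\times\zz)}.
\]
\end{theorem}

Let $\xi$ now jump right at rate $r$ and left at rate $\ell$, so that $R_t$ is
multiplication by $e^{t[r(w-1)+\ell(1/w-1)]}$. The derivation of
\eqref{eq:schur} is unchanged, except that the constants $e^{\pm t/2}$, which
cancel, become $e^{\pm t(r/2-\ell)}$. However, \eqref{eq:supp} is available only
at $t=0$, so we have to let $L\to-\infty$.

First, the Fredholm series converges absolutely. Multiply $K(n,x;n',z)$ by
$(n+1)^{-x}(n'+1)^z$, which preserves principal minors. The new entries are
absolutely summable over $x,z\le\max_ia_i$. For the sum in \eqref{eq:schur} this
holds because $\psi^n_k(x)$ decays faster than any exponential as $x\to-\infty$.
The other term grows polynomially and is supported on $n<n'$, $z<x$, where the
weight is at most $\big(\frac{n'+1}{n+1}\big)^z$. A principal minor is bounded
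by the product of the $\ell^1$ norms of its rows, so the series converges
absolutely, and its sum is the limit of $\det M$ as $L\to-\infty$.

To find this limit, take the other Schur complement. Since $\det U=1$,
\[
\det M=\det(A-PU^{-1}V)=\det\big[\ee\,\tilde g_k(y_k+\xi_t)\big]_{k=1}^N,
\qquad \tilde g_k(u)=\begin{pmatrix}-PU^{-1}&I\end{pmatrix}g_k(u)\in\rr^N.
\]
Here $U^{-1}=\sum_{s<m}(I-U)^s$, the entry $U(n,x;n',z)$ vanishes for $z>x$, and
$Q^{k-n}(x,u)$ vanishes for $x<u-N$. So only sites between $u-N$ and $\max_ia_i$
enter the sums defining $\tilde g_k(u)$. It follows that $\tilde g_k(u)$ is
bounded by a polynomial in $|u|$ uniformly in $L$, and does not depend on $L$
once $L\le u-N$. By dominated convergence the Fredholm determinant equals
$D_t(y)=\det[\ee\,\tilde g_k(y_k+\xi_t)]_{k=1}^N$, formed with the limiting
$\tilde g_k$.

The $\tilde g_k$ inherit \eqref{eq:rec} by linearity. As in
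Section~\ref{sec:deriv} we obtain \eqref{eq:bdry} on all of $\zz^N$, and
\[
\tfrac{\mathrm d}{\mathrm dt}D_t(y)=r\sum_{k=1}^N\big[D_t(y+e_k)-D_t(y)\big]
+\ell\sum_{k=1}^N\big[D_t(y-e_k)-D_t(y)\big].
\]
For $y\in\cW_N$ the first sum is $\cL D_t(y)$. For the second, \eqref{eq:bdry}
says that when two consecutive coordinates coincide, the later one can be
lowered by $1$ without changing $D_t$. Doing so repeatedly gives
$D_t(y-e_k)=D_t(y-e_k-\dots-e_{k^*})$, and hence
$\frac{\mathrm d}{\mathrm dt}D_t=\cL_{r,\ell}D_t$. At $t=0$ the kernel is that
of TASEP, so \eqref{eq:init} holds. Finally, $D_t$ grows at most polynomially,
locally uniformly in $t$, so the uniqueness argument of Section~\ref{sec:init}
applies with $2N(r+\ell)$ in place of $2N$. This proves
Theorem~\ref{thm:push}.\qed

\begin{thebibliography}{BFPS07}

\bibitem[BLSZ23]{BLSZ}
E.~Bisi, Y.~Liao, A.~Saenz and N.~Zygouras.
Non-intersecting path constructions for TASEP with inhomogeneous rates and the
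KPZ fixed point. \emph{Comm. Math. Phys.} 402 (2023), 285--333.

\bibitem[BF08]{BF}
A.~Borodin and P.~L. Ferrari.
Large time asymptotics of growth models on space-like paths I: PushASEP.
\emph{Electron. J. Probab.} 13 (2008), 1380--1418.

\bibitem[BFPS07]{BFPS}
A.~Borodin, P.~L. Ferrari, M.~Pr\"ahofer and T.~Sasamoto.
Fluctuation properties of the TASEP with periodic initial configuration.
\emph{J. Stat. Phys.} 129 (2007), 1055--1080.

\bibitem[BR05]{BR}
A.~Borodin and E.~M. Rains.
Eynard--Mehta theorem, Schur process, and their Pfaffian analogs.
\emph{J. Stat. Phys.} 121 (2005), 291--317.

\bibitem[LL25]{LL}
Y.~Liao and Z.~Liu.
Multipoint distributions of the KPZ fixed point with compactly supported initial
conditions. arXiv:2509.03246 (2025).

\bibitem[MQR21]{MQR}
K.~Matetski, J.~Quastel and D.~Remenik.
The KPZ fixed point. \emph{Acta Math.} 227 (2021), 115--203.

\bibitem[MR23]{MR}
K.~Matetski and D.~Remenik.
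TASEP and generalizations: method for exact solution.
\emph{Probab. Theory Related Fields} 185 (2023), 615--698.

\bibitem[NQR20]{NQR}
M.~Nica, J.~Quastel and D.~Remenik.
Solution of the Kolmogorov equation for TASEP.
\emph{Ann. Probab.} 48 (2020), 2344--2358. arXiv:1906.01692.

\bibitem[Rah26]{Rah}
M.~Rahman.
A new Fredholm kernel for the KPZ fixed point. arXiv:2612.21993 (2026).

\bibitem[Sas05]{Sas}
T.~Sasamoto.
Spatial correlations of the 1D KPZ surface on a flat substrate.
\emph{J. Phys. A} 38 (2005), L549--L556.

\bibitem[Sch97]{Sch}
G.~M. Sch\"utz.
Exact solution of the master equation for the asymmetric exclusion process.
\emph{J. Stat. Phys.} 88 (1997), 427--445.

\end{thebibliography}

\end{document}
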